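\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\la}{\mathrm{la}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dvol}{dvol}

\title[Asymptotics of zeta invariants]{A direct proof of the asymptotics of the zeta invariants of Morse forms}
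\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez L\'opez, Kordyukov and Leichtnam attached a zeta invariant $\zeta(1,z)$ to the perturbation $d+z\,\eta\wedge$ of the de~Rham complex by a closed real 1-form. For a Morse form it has a large and a small part, and their main theorem gives the limits of both as $\Re z\to+\infty$, uniformly in $\Im z$. We give a short proof that uses neither analytic torsion nor the Bismut-Zhang comparison theorem. The large limit comes from one local heat kernel computation. The small limit comes from a cochain homotopy and the minors of the Morse differential. The value originally stated for the small limit is incorrect, as an example on the circle shows. We obtain the correct value, with one hypothesis fewer, and deduce corrected forms of the two applications.
\end{abstract}

\maketitle
\tableofcontents

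\section{Introduction}

\subsection{Witten's perturbed operators}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge1$, let $\eta$ be a closed real 1-form, and write $z=\mu+i\nu\in\C$. Following Witten \cite{Wi}, set
\[
d_z=d+z\,{\eta\wedge}\;,\quad\delta_z=d_z^*=\delta+\bar z\,\iota_\eta\;,\quad D_z=d_z+\delta_z\;,\quad\Delta_z=D_z^2\;,
\]
where $\iota_\eta$ is contraction with the dual vector field $\eta^\sharp$. Let $\Pi$, $\Pi^1$ and $P$ be the orthogonal projections to $\ker\Delta_z$, to the image of $d_z$, and to the \emph{small complex} $E$, which is spanned by the eigenforms of $\Delta_z$ with eigenvalues in $[0,1]$. They all depend on $z$. We will refer to the following hypotheses on $\eta$, $g$ and a vector field $X$.
\begin{enumerate}
\item[(a)] Each zero $p$ of $\eta$ is the center of a chart $(U_p,x)$ where $g=\sum(dx^j)^2$ and $\eta=dh_p$, with $h_p=\frac12(|x^+|^2-|x^-|^2)$. Here $x=(x^-,x^+)\in\R^k\times\R^{n-k}$, and $k$ is the index of $p$.
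\item[(b)] $X$ is a gradient-like vector field with zeros of Morse type that satisfies Smale's transversality condition.
\item[(c)] $X=-\eta^\sharp$ near the zeros of $\eta$, and $\eta(X)<0$ away from these zeros.
\end{enumerate}

\subsection{Zeta invariants of Morse forms}

\'Alvarez L\'opez, Kordyukov and Leichtnam \cite{AKL} study the meromorphic continuation $\zeta(s,z)$ of $\Str({\eta\wedge}\,\delta_z\Delta_z^{-s}\Pi^\perp)$. Replacing $\Pi^\perp$ with $P-\Pi$ or $P^\perp$ gives the summands $\zeta_\sm(s,z)$ and $\zeta_\la(s,z)$. Their first result will be a by-product of our argument.

\begin{thm}[{\cite[Theorem~1.1]{AKL}}]\label{t:reg}
For any closed real $\eta$ and any $z$, the function $\zeta(s,z)$ is holomorphic for $\Re s>1/2$, and for $\Re s>0$ if $n$ is even. Moreover
\[
\zeta(1,z)=\lim_{t\downarrow0}\Str\big({\eta\wedge}\,d_z^{-1}e^{-t\Delta_z}\Pi^1\big)\;.
\]
\end{thm}

Assume (a)--(c). With the Mathai-Quillen current $\psi$ on $TM$ (Section~\ref{ss:MQ}), put
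\[
\bfz_\la=\int_M\eta\wedge(-X)^*\psi\;.
\]
An \emph{instanton} is an orbit $\gamma:p\to q$ of $X$ from a zero of index $k$ to a zero of index $k-1$. It has a sign $\sgn(\gamma)$, and we write $\eta(\gamma)=\int_\gamma\eta$. The perturbed Morse complex $\bfC^\bullet$ has an orthonormal basis $\bfe_p$ indexed by the zeros and graded by the index. Its differential is
\begin{equation}\label{e:morse}
\bfd_z\bfe_q=\sum_{\gamma:p\to q}\sgn(\gamma)\,e^{z\eta(\gamma)}\,\bfe_p\;.
\end{equation}
Let $m^1_k$ be the maximum over $z$ of the rank of $\bfd_z:\bfC^{k-1}\to\bfC^k$. The minors of order $m_k^1$ of this matrix are finite linear combinations of functions $e^{-bz}$ with $b\in\R$. Let $b_k$ be the least $b$ that has a nonzero coefficient in one of them ($b_k=0$ if $m^1_k=0$), and put
\[
\bfz_\sm=\sum_{k=1}^n(-1)^{k+1}b_k\;,\qquad\bfz=\bfz_\sm+\bfz_\la\;.
\]
The main theorem is the following.

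\begin{thm}\label{t:main}
Assume {\rm(a)--(c)}. As $\mu\to+\infty$, uniformly in $\nu$,
\begin{enumerate}
\item[(i)] $\zeta_\la(1,z)=\bfz_\la+O(\mu^{-1})$;
\item[(ii)] $\zeta_\sm(1,z)=\bfz_\sm+O(\mu^{-1})$.
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem~1.2~(i)]{AKL}. Part (ii) corrects \cite[Theorem~1.2~(ii)]{AKL}, which makes one more assumption:
\begin{enumerate}
\item[(d)] For every zero $p$ of index $k\ge1$, the largest $\eta(\gamma)$ among the instantons leaving $p$ is a number $-a_k$ that depends only on $k$.
\end{enumerate}
The limit stated there is $\sum_k(-1)^k(1-e^{a_k})m^1_k$. \emph{That statement is false}: Example~\ref{ex:1} refutes it independently of Theorem~\ref{t:main}. Under (d) one has $b_k\ge a_km^1_k$, with equality exactly when the matrix $\lim_{\mu\to+\infty}e^{a_kz}\bfd_z|_{\bfC^{k-1}}$ has rank $m_k^1$. When equality holds for all $k$, the repair consists in replacing $1-e^{a_k}$ with $-a_k$. In general, the numbers $a_k$ and $m_k^1$ do not determine the limit (Example~\ref{ex:2}).

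The correction affects the prescription theorem \cite[Theorem~1.3]{AKL}. Its assertions for odd $n$, and about $\mu\to-\infty$ for non-orientable $M$, fail in general (Remark~\ref{r:fail}). In the remaining cases it is enough to change the metric.

\begin{thm}\label{t:presc}
Let $n$ be even, assume {\rm(a)--(c)}, and let $\tau\in\R$. Then $g$ can be changed away from the zeros of $\eta$ so that $\bfz=\tau$. If $M$ is orientable, then $\zeta(1,z)$ also tends to $\tau$ as $\mu\to-\infty$, uniformly in $\nu$.
\end{thm}

Every real cohomology class of degree one contains a form $\eta$ that satisfies (a)--(c) with some $g$ and $X$ \cite[Proposition~16]{BH2}. Since $\eta$ and $X$ are not changed, (d) is preserved whenever it holds.

\subsection{The associated distribution}

The trace formula for foliated flows of \cite{AKL2} involves the limit of the functionals
\begin{equation}\label{e:Z}
\langle Z_\mu,\varphi\rangle=-\frac1{2\pi}\int_0^\infty\!\!\int_{-\infty}^\infty\Str\big({\eta\wedge}\,\delta_ze^{-t\Delta_z}\big)\,\hat\varphi(\nu)\,d\nu\,dt
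\end{equation}
on Schwartz functions, where $\int\hat\varphi=2\pi\varphi(0)$.

\begin{thm}\label{t:Z}
Assume {\rm(a)--(c)}. Then $Z_\mu$ is a tempered distribution for $\mu\gg0$, and it converges to $-\bfz$ times the Dirac mass at $0$ as $\mu\to+\infty$.
\end{thm}

This is \cite[Theorem~1.4]{AKL} without (d), with the corrected $\bfz$, and with the sign that \eqref{e:Z} requires.

\subsection{Ideas of the proofs and earlier work}

In \cite{AKL}, $\zeta_\la(1,z)$ is identified with a derivative of the large analytic torsion. Its limit is then extracted from the Bismut-Zhang comparison of the Ray-Singer and Milnor metrics \cite[Theorem~0.2]{BZ}. This requires asymptotics for the $z$-derivatives of $P$ and of several maps between $E$ and $\bfC^\bullet$.

Here we keep $\Delta_z$ fixed and use that $\zeta(1,z)$ is linear in the factor ${\eta\wedge}$ in front of $\delta_z$. We write this factor as $\alpha+df$, where $\alpha$ vanishes near the zeros of $\eta$ and $f$ vanishes at them to second order. The term $df$ contributes $O(\mu^{-1})$. For $\alpha$, only the times $t\le\mu^{-5/3}$ matter in the large part. At these times the heat supertrace is, to leading order, the integrand that defines $\psi$. On the small complex, ${\alpha\wedge}$ equals $\partial_z\bfd_z$ up to a very small cochain homotopy, and what remains is linear algebra. The projection $P$ is never differentiated.

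Several ingredients are borrowed. Burghelea and Haller \cite[Section~1.5]{BH2} use the splitting $\eta=\alpha+df$ to regularize $\int\eta\wedge X^*\psi$. Burghelea, Friedlander and Kappeler \cite{BFK} exploit the locality of torsion asymptotics away from the zeros. Our heat parametrix is the classical one \cite[Chapter~2]{BGV}, and the cancellation is that of Patodi \cite{Pa}, organized by weights as in Getzler's method \cite{Ge}. The scale $T=\mu\sqrt t$, and the appearance of Mathai-Quillen forms in heat supertraces at this scale, go back to \cite{BZ}. Related computations are in \cite{Lu,DY,AG}. The description of $E$ by Gaussians is due to \cite{Wi,HS} (see also \cite{Zh}), and the identity \eqref{e:exact} follows \cite[Section~3.7]{AKL}. For exact $\eta$, Braverman \cite{Br} obtained the growth of the Milnor torsion from the leading term of an exponential polynomial, which is the idea behind $b_k$.

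No result of \cite{AKL} is used. Besides textbook elliptic theory and the harmonic oscillator, the proof of Theorem~\ref{t:main} quotes only the basic properties of $\psi$ and the compactification of unstable manifolds. These are recalled in Sections~\ref{ss:MQ} and~\ref{ss:Morse}.

\section{Witten's perturbations}

\subsection{Preliminaries on the perturbed operators}

Constants $C,c,L>0$ may change from line to line and never depend on $\nu$. For an orthonormal coframe $\vartheta^i$, let $\varepsilon_i={\vartheta^i\wedge}$ and $\iota_i=\varepsilon_i^*$. Put $\nabla^\nu=\nabla+i\nu\eta$. On a ball where $\eta=dh$, conjugation by the unitary factor $e^{i\nu h}$ turns $\nabla^\nu$, $d_z$, $\delta_z$ into $\nabla$, $d_\mu$, $\delta_\mu$. Hence the Weitzenb\"ock formula reads
\begin{gather}
\Delta_z=(\nabla^\nu)^*\nabla^\nu+\RR+\mu H+\mu^2|\eta|^2\;,\label{e:W}\\
\RR=\sum\operatorname{Ric}_{ij}\varepsilon_i\iota_j-\tfrac12\sum R_{ijkl}\,\varepsilon_i\varepsilon_j\iota_l\iota_k\;,\qquad
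H=\sum(\nabla_i\eta)_j\,(2\varepsilon_i\iota_j-\delta_{ij})\;,\notag
\end{gather}
with the convention that $R_{ijij}$ is a sectional curvature.

Let $\|u\|_m=\sum_{j\le m}\|(\nabla^\nu)^ju\|$, where $\|\cdot\|$ is the $L^2$ norm. The Sobolev inequality and the interior elliptic estimate are local. By the same conjugation on finitely many balls, they hold with constants independent of $z$:
\[
\|u\|_{L^\infty}\le C\|u\|_m\quad(m>n/2)\;,\qquad\|u\|_{m+1}\le C_m\big(\|D_{i\nu}u\|_m+\|u\|_m\big)\;.
\]
Since $D_z-D_{i\nu}=\mu({\eta\wedge}+\iota_\eta)$, induction on $m$ gives
\begin{equation}\label{e:ell}
C_m^{-1}(1+|\mu|)^{-m}\|u\|_m\le\sum_{j\le m}\|D_z^ju\|\le C_m(1+|\mu|)^m\|u\|_m\;.
\end{equation}

We call a family of forms $u_z$ \emph{negligible} if $\|u_z\|_m=O(\mu^{-\infty})$ for every $m$, as $\mu\to+\infty$ and uniformly in $\nu$. Such a family is $O(\mu^{-\infty})$ in $L^\infty$. Negligibility is preserved by multiplication by a fixed form. By \eqref{e:ell}, it is also preserved by operators that commute with $\Delta_z$ and are uniformly bounded on $L^2$. An example is
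\begin{equation}\label{e:G}
G=\delta_z\Delta_z^{-1}P^\perp\;,\quad\text{which satisfies}\quad\|G\|\le1\;,\quad d_zG+Gd_z=1-P\;.
\end{equation}

\subsection{The heat kernel at short times}

Let $k_t(x,y)$ be the kernel of $e^{-t\Delta_z}$. We study it in the range
\begin{equation}\label{e:range}
0<t\le1\;,\qquad|\mu|\le t^{-3/5}\;.
\end{equation}
Fix $y$. Take normal coordinates $x$ at $y$ on a ball $|x|<2r$, with $r$ independent of $y$, and trivialize the exterior bundle by radial parallel transport. Put $J=(\det g_{ij})^{1/4}$ and $v(x)=|\eta(x)|^2-|\eta(y)|^2$. Then
\begin{equation}\label{e:B}
\begin{aligned}
B&:=J\big(\Delta_\mu-\mu^2|\eta(y)|^2\big)J^{-1}\\
&\phantom{:}=-\sum(\partial_i+\Gamma_i)g^{ij}(\partial_j+\Gamma_j)+\phi+\RR+\mu H+\mu^2v\;,
\end{aligned}
\end{equation}
where $\phi$ is a scalar function independent of $\mu$, and the connection coefficients $\Gamma_i$ vanish at $x=0$.

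Let $q_t=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. The identities $\sum g^{ij}x^j=x^i$ and $\sum x^i\Gamma_i=0$ give $(\partial_t+B)(q_tu)=q_t(\partial_t+t^{-1}\sum x^i\partial_i+B)u$. So, if
\begin{equation}\label{e:rec}
u_0=1\;,\qquad u_j(x)=-\int_0^1s^{j-1}(Bu_{j-1})(sx)\,ds\;,\qquad U=\sum_{j=0}^Nt^ju_j\;,
\end{equation}
then $(\partial_t+B)(q_tU)=q_t\,t^NBu_N$. Each $u_j$ is a polynomial in $\mu$.

\begin{prop}\label{p:heat}
Given $A>0$, let $N$ be large enough. Uniformly in $y$, $\nu$ and the range \eqref{e:range}, we have $U(0)=O(1)$ and
\begin{align*}
k_t(y,y)&=(4\pi t)^{-n/2}e^{-t\mu^2|\eta(y)|^2}\,U(0)+O(t^A)\;,\\
(\delta_zk_t)(y,y)&=(4\pi t)^{-n/2}e^{-t\mu^2|\eta(y)|^2}\Big(\mu\iota_\eta U-\sum\iota_i\partial_iU\Big)(0)+O(t^A)\;,
\end{align*}
where $\delta_z$ acts on the first variable.
\end{prop}

\begin{proof}
Put $\rho=rt^{2/5}$ and $|u|_m=\sum_{|\gamma|\le m}\rho^{|\gamma|}\sup_{|x|\le\rho}|\partial^\gamma u|$. In the range \eqref{e:range}, the numbers $t\rho^{-2}$, $t|\mu|$ and $t\mu^2\rho$ are all $O(t^{1/5})$. Also $|v|_m=O(\rho)$, because $v(0)=0$. Hence $|tBu|_m\le C_mt^{1/5}|u|_{m+2}$. The averaging in \eqref{e:rec} does not increase these norms, so
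\begin{equation}\label{e:size}
|t^ju_j|_m=O(t^{j/5})\;,\qquad|t^{N+1}Bu_N|_m=O(t^{(N+1)/5})\;.
\end{equation}
In particular, $U(0)=O(1)$.

Let $dh=\eta$ and $h(y)=0$. Take a cutoff $\chi$ supported in $|x|<2r$ and equal to $1$ on $|x|\le r$, and set
\[
\tilde k_t=\chi\,e^{-i\nu h}e^{-t\mu^2|\eta(y)|^2}J^{-1}q_tU\;,\qquad Q_t=(\partial_t+\Delta_z)\tilde k_t\;.
\]
On $|x|\le\rho$ we estimate $Q_t$ by \eqref{e:size}. On $|x|\ge\rho$, the Gaussian $q_t$ and its derivatives are $O(t^\infty)$, and the other factors grow at most like a power of $t^{-1}$. Thus
\[
\|Q_t\|_m=O\big(t^{(N+1)/5-1-n/2-m}\big)\;.
\]
As $t\downarrow0$, $\tilde k_t$ tends to the Dirac mass at $y$. Therefore, by Duhamel's formula,
\[
\tilde k_t-k_t(\cdot,y)=\int_0^te^{-(t-s)\Delta_z}Q_s\,ds\;.
\]
The heat operators are contractions that commute with $D_z$. So \eqref{e:ell} shows that any given norm $\|\cdot\|_m$ of this difference is $O(t^{A+1})$ if $N$ is large enough. By the Sobolev inequality, the difference and its image under $\delta_z$ are $O(t^A)$ in $L^\infty$. Finally, evaluate $\tilde k_t$ and $\delta_z\tilde k_t$ at $x=0$, where $J=1$ and $dJ$, $dq_t$, $\Gamma_i$ vanish.
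\end{proof}

\section{Zeta invariants of closed real 1-forms}

\subsection{Preliminaries on the Mathai-Quillen current}\label{ss:MQ}

Take a second set of odd generators $\hat\vartheta^1,\dots,\hat\vartheta^n$, anticommuting with the $\vartheta^i$. The Berezin integral $\int^B$ is left linear over forms and kills the terms of degree ${}<n$ in the $\hat\vartheta^j$. It is normalized by $\int^B\vartheta^1\hat\vartheta^1\cdots\vartheta^n\hat\vartheta^n=\dvol$, and its values are twisted by the orientation bundle. For a vector field $Y$, put
\[
\hat Y=\sum Y_j\hat\vartheta^j\;,\quad\nabla\hat Y=\sum(\nabla_iY)_j\,\vartheta^i\hat\vartheta^j\;,\quad
\bfR=\tfrac12\sum R_{ijkl}\,\vartheta^i\hat\vartheta^k\vartheta^j\hat\vartheta^l\;.
\]
The pull-back of the Mathai-Quillen Thom form by $(T,y)\mapsto TY(y)$ is $\mathcal U_T+dT\wedge\beta_T$, where
\begin{align*}
\mathcal U_T&=\pi^{-n/2}e^{-T^2|Y|^2}\int^B\exp\big(T\nabla\hat Y+\bfR/4\big)\;,\\
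\beta_T&=\pi^{-n/2}e^{-T^2|Y|^2}\int^B\hat Y\exp\big(T\nabla\hat Y+\bfR/4\big)\;.
\end{align*}
In particular, $\mathcal U_0$ is the Euler form $e(g)$, which vanishes for odd $n$. The current $\psi$ is defined by
\[
Y^*\psi=-\int_0^\infty\beta_T\,dT\;.
\]
It is locally integrable on $TM$ and smooth off the zero section, and $-\psi$ restricts to the normalized solid angle on the fibers. Its differential is the lift of $e(g)$ minus the current of the zero section \cite[Section~7]{MQ}, \cite[Theorem~3.7]{BZ}. So, if the zeros $p$ of $Y$ are nondegenerate, with Hopf indices $\sigma_p$, every smooth function $f$ satisfies
\begin{equation}\label{e:dpsi}
\int_Mdf\wedge Y^*\psi=-\int_Mf\,e(g)+\sum_p\sigma_pf(p)\;.
\end{equation}

\subsection{The local supertrace}

From now on, $\beta_T$ and $\mathcal U_T$ refer to $Y=\eta^\sharp$.

\begin{prop}\label{p:local}
Let $\omega$ be a smooth $1$-form and put $T=\mu\sqrt t$. Uniformly in $y$, $\nu$ and the range \eqref{e:range},
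\[
t\,\str({\omega\wedge}\,\delta_zk_t)(y,y)\dvol=-\frac T2\,\omega\wedge\beta_T+O\big(t^{1/2}(1+|T|)^Le^{-T^2|\eta(y)|^2}+t\big)\;.
\]
Moreover, for fixed $z$, $\str k_t(y,y)\dvol\to e(g)$ uniformly as $t\downarrow0$.
\end{prop}

\begin{proof}
Let $\FF_m$ be the span of the products of at most $m$ operators $\varepsilon_i\iota_j$ on $\Lambda T^*_yM$, with $\FF_m=0$ for $m<0$. A basis of $\FF_m$ is given by the monomials $\varepsilon_I\iota_K$ with $|I|=|K|\le m$. The associated graded algebra is the commutative algebra generated by the $\vartheta^i\hat\vartheta^j$, via $\varepsilon_i\iota_j\mapsto\vartheta^i\hat\vartheta^j$. The supertrace vanishes on $\FF_{n-1}$, and $\str(\varepsilon_1\iota_1\cdots\varepsilon_n\iota_n)=(-1)^n$. So $\str$ induces $(-1)^n\int^B$ on $\FF_n/\FF_{n-1}$. The coefficients $\Gamma_i(x)$ and $H(x)$ lie in $\FF_1$, and $\RR(x)$ lies in $\FF_2$. The classes of $\RR(y)$, $H(y)$ and ${\omega\wedge}\,\iota_\eta$ in the graded algebra are $-\bfR$, $2\nabla\hat Y$ and $\omega\hat Y$.

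We now work with Taylor series at $x=0$. Say that a series has \emph{weight} ${}\ge w$ if the coefficient of each monomial $t^j\mu^bx^\gamma$ lies in $\FF_{2j-b+|\gamma|-w}$. Thus $t$ counts $2$, each $x^i$ counts $1$, and each of $\mu$, $\partial_i$, $\varepsilon_i\iota_j$ counts $-1$. By \eqref{e:B},
\[
tB=t\Big(-\sum\partial_i^2+\RR(y)+\mu H(y)\Big)+B'\;.
\]
The first summand does not lower weights. The operator $B'$ raises them by at least one. Indeed, $\phi$ is scalar, and each of $g^{ij}-\delta^{ij}$, $\Gamma_i$, $\RR-\RR(y)$, $H-H(y)$ and $v$ vanishes at $x=0$. The averaging in \eqref{e:rec} multiplies monomials by scalars. So induction on $j$ gives
\[
U=U_0+(\text{weight}\ge1)\;,\qquad U_0=\sum_{j=0}^N\frac{(-t)^j}{j!}\big(\RR(y)+\mu H(y)\big)^j\;.
\]
Since $U_0$ does not depend on $x$, it follows that
\[
t\,{\omega\wedge}\Big(\mu\iota_\eta U-\sum\iota_i\partial_iU\Big)(0)=t\mu\,{\omega\wedge}\,\iota_\eta U_0+(\text{weight}\ge1)\;.
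\]

In a series of weight ${}\ge w$, the coefficient of $t^j\mu^b$ has zero supertrace unless $2j-b-n\ge w$. On the other hand, $t^{-n/2}t^j\mu^b=t^{(2j-b-n)/2}T^b$. So, after taking $t^{-n/2}\str$, everything is $O(t^{1/2}(1+|T|)^L)$ except the terms of $t\mu\,{\omega\wedge}\,\iota_\eta U_0$ with $2j-b=n$. These can be computed in $\FF_n/\FF_{n-1}$. For $N\ge n$, and including the factor $(4\pi)^{-n/2}$, they give
\[
\frac{(-1)^n}{(4\pi)^{n/2}}\int^BT\omega\hat Y\exp\big(\bfR-2T\nabla\hat Y\big)
=-\frac T2\,\pi^{-n/2}\int^B\omega\hat Y\exp\big(T\nabla\hat Y+\bfR/4\big)\;.
\]
The equality holds because multiplying every $\vartheta^i\hat\vartheta^j$ by $-2$ multiplies $\int^B$ by $(-2)^n$. The first assertion now follows from Proposition~\ref{p:heat} with $A=1$. For fixed $z$, the same count applied to $U(0)$ gives $\str k_t(y,y)\dvol=\mathcal U_T+O(t^{1/2})$, and $T\to0$ as $t\downarrow0$.
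\end{proof}

\subsection{Regularity}

For any 1-form $\omega$, let $F_\omega(t)=\Str({\omega\wedge}\,\delta_ze^{-t\Delta_z})$.

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Fix $z$. Since $\delta_z\Pi=0$, $F_\omega$ decays exponentially as $t\to\infty$. By Proposition~\ref{p:local}, $F_\omega(t)=O(t^{-1/2})$ as $t\downarrow0$. By Proposition~\ref{p:heat}, $F_\omega(t)$ is $t^{-n/2}$ times a smooth function of $t$, up to $O(t)$. So the bound improves to $O(1)$ when $n$ is even. Therefore
\[
\zeta(s,z)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}F_\eta(t)\,dt
\]
converges on the stated half-planes. The formula for $\zeta(1,z)$ follows from $\int_t^\infty\delta_ze^{-u\Delta_z}\,du=d_z^{-1}e^{-t\Delta_z}\Pi^1$.
\end{proof}

We can thus define two linear functionals of $\omega$, with $z$ and $\Delta_z$ fixed:
\[
\zeta_\sm[\omega]=\int_0^\infty\Str\big({\omega\wedge}\,\delta_ze^{-t\Delta_z}P\big)\,dt\;,\qquad
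\zeta_\la[\omega]=\int_0^\infty\Str\big({\omega\wedge}\,\delta_ze^{-t\Delta_z}P^\perp\big)\,dt\;.
\]
Their values at $\omega=\eta$ are $\zeta_\sm(1,z)$ and $\zeta_\la(1,z)$.

\subsection{The case of an exact form}

Let $f$ be a smooth function, and let $Q$ be $P-\Pi$ or $P^\perp$. Since ${df\wedge}=d_zf-fd_z$, and $d_z$ is odd and commutes with $e^{-t\Delta_z}Q$,
\[
\Str\big({df\wedge}\,\delta_ze^{-t\Delta_z}Q\big)=-\Str\big(f\Delta_ze^{-t\Delta_z}Q\big)=\partial_t\Str\big(fe^{-t\Delta_z}Q\big)\;.
\]
Integrating in $t$ and using the last assertion of Proposition~\ref{p:local}, we get
\begin{equation}\label{e:exact}
\zeta_\sm[df]=-\Str\big(f(P-\Pi)\big)\;,\qquad\zeta_\la[df]=\Str(fP)-\int_Mf\,e(g)\;.
\end{equation}

\section{The small complex of a Morse form}

Assume (a), with the $U_p$ disjoint, and let $\mu\gg0$. Choose cutoffs $\chi_p\in C_c^\infty(U_p,[0,1])$ equal to $1$ on a ball $|x|\le r$. For a zero $p$ of index $k$, put
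\[
e_p=\chi_p\,(\mu/\pi)^{n/4}\,e^{-i\nu h_p-\mu|x|^2/2}\,dx^1\wedge\dots\wedge dx^k\;.
\]
On $\R^n$, the Witten Laplacian of $h_p$ is conjugate by $e^{i\nu h_p}$ to a harmonic oscillator. Its kernel is spanned by the above form without the cutoff, and the rest of its spectrum lies in $[2\mu,\infty)$ \cite[Chapter~4]{Zh}.

\begin{lem}\label{l:small}
The forms $Pe_p-e_p$ are negligible, and the $Pe_p$ are a basis of $E$ whose Gram matrix tends to the identity. For $u\in E$,
\begin{equation}\label{e:loc}
\big\||\eta|u\big\|^2\le C\mu^{-1}\|u\|^2\;.
\end{equation}
\end{lem}

\begin{proof}
The inequality follows from \eqref{e:W} and $\|D_zu\|\le\|u\|$. The form $D_ze_p$ is supported where $d\chi_p\ne0$, so it is negligible. Since $\|D_z^jP^\perp e_p\|\le\|D_z^{j+1}e_p\|$, the form $P^\perp e_p$ is negligible too. This also gives the assertion about the Gram matrix.

Suppose that a unit vector $u\in E$ is orthogonal to every $Pe_p$, and hence to every $e_p$. Then $\chi_pu$ is orthogonal to the kernel of the model operator. So $2\mu\|\chi_pu\|^2\le\|D_z(\chi_pu)\|^2\le C$. As $|1-\sum\chi_p|\le C|\eta|$, \eqref{e:loc} now gives $\|u\|=O(\mu^{-1/2})$, a contradiction.
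\end{proof}

For the proof of Theorem~\ref{t:main}, set
\[
f=\sum_p\chi_ph_p\;,\qquad\alpha=\eta-df\;.
\]
The closed form $\alpha$ vanishes on the balls $|x|\le r$, so $|\eta|^2\ge c$ on $\supp\alpha$. The metric is flat on $\supp f$, so $f\,e(g)=0$. Also $|f|\le C|\eta|^2$, so $\|PfP\|=O(\mu^{-1})$ by \eqref{e:loc}. Since $\dim E$ is bounded, \eqref{e:exact} yields
\begin{equation}\label{e:reduce}
\zeta_\sm(1,z)=\zeta_\sm[\alpha]+O(\mu^{-1})\;,\qquad\zeta_\la(1,z)=\zeta_\la[\alpha]+O(\mu^{-1})\;.
\end{equation}

\section{Asymptotics of the large zeta invariant}

\begin{proof}[Proof of Theorem~\ref{t:main}~{\rm(i)}]
Cut the integral defining $\zeta_\la[\alpha]$ at $t_0=\mu^{-5/3}$:
\[
\zeta_\la[\alpha]=\int_0^{t_0}F_\alpha(t)\,dt-\int_0^{t_0}\Str\big({\alpha\wedge}\,\delta_ze^{-t\Delta_z}P\big)\,dt+\Str\big({\alpha\wedge}\,Ge^{-t_0\Delta_z}\big)\;.
\]
The second term is $O(t_0)$, because $\delta_zP$ has norm at most $1$ and bounded rank.

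Since $\|G\|\le1$, the third term is bounded by the product of the Hilbert-Schmidt norms of $e^{-t_0\Delta_z/2}\,{\alpha\wedge}$ and $e^{-t_0\Delta_z/2}$. Its square is therefore at most
\[
C\int_{\supp\alpha}|k_{t_0}(y,y)|\dvol\cdot\int_M|k_{t_0}(y,y)|\dvol\;.
\]
By Proposition~\ref{p:heat}, the last integral is $O(t_0^{-n/2})$, and the one before it is $O(t_0^{-n/2}e^{-c\mu^{1/3}}+t_0^A)$ for every $A$. So the third term is $O(\mu^{-\infty})$.

In the first term, apply Proposition~\ref{p:local} on $\supp\alpha$. With $dt/t=2\,dT/T$ and $t^{1/2}=T/\mu$, we get
\begin{align*}
\int_0^{t_0}F_\alpha(t)\,dt&=-\int_0^{\mu^{1/6}}\!\!\int_M\alpha\wedge\beta_T\,dT+O\Big(\frac1\mu\int_0^\infty(1+T)^Le^{-cT^2}dT+t_0\Big)\\
&=\int_M\alpha\wedge(\eta^\sharp)^*\psi+O(\mu^{-1})\;.
\end{align*}

It remains to identify the last integral with $\bfz_\la$. By (c), $\eta$ is positive on $Y_s=(1-s)\eta^\sharp-sX$ over $\supp\alpha$, for $0\le s\le1$. So this homotopy avoids the zero section there. The pull-back of $\alpha\wedge\psi$ to $[0,1]\times M$ is closed, since $\alpha\wedge e(g)=0$ by degree. By Stokes' theorem, we may replace $\eta^\sharp$ with $-X$. We may then replace $\alpha$ with $\eta$ by \eqref{e:dpsi}, because $f\,e(g)=0$ and $f(p)=0$ at every zero. Now apply \eqref{e:reduce}.
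\end{proof}

\section{Asymptotics of the small zeta invariant}

\subsection{Preliminaries on the Morse complex}\label{ss:Morse}

We use the following consequences of (b); see \cite[Theorem~1 and Proposition~4]{BH1} and Laudenbach's appendix to \cite{BZ}. There are finitely many instantons. The unstable manifold $W_p\cong\R^k$ of a zero of index $k$ is the interior of a compact manifold with corners $\widehat W_p$, and its inclusion extends to a smooth map $j_p:\widehat W_p\to M$. The boundary strata of codimension one are the products of $W_q$ with the space of orbits from $p$ to $q$, and $j_p$ projects them to $W_q$. We orient $W_p$ by $dx^1\wedge\dots\wedge dx^k$. The signs $\sgn(\gamma)$ are given by the boundary orientation.

For a closed complex 1-form $\omega$, let $h^\omega_p$ be the primitive of $j_p^*\omega$ that vanishes at $p$, and put
\[
\Phi_\omega u=\sum_p\Big(\int_{\widehat W_p}e^{h_p^\omega}j_p^*u\Big)\bfe_p\;.
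\]
Stokes' theorem gives
\begin{equation}\label{e:chain}
\Phi_\omega\circ(d+{\omega\wedge})=\bfd_\omega\circ\Phi_\omega\;,
\end{equation}
where $\bfd_\omega$ is defined by \eqref{e:morse} with $\omega(\gamma)$ in place of $z\eta(\gamma)$.

\subsection{The small complex and the Morse complex}

Let $\Phi=\Phi_{z\eta}$, and let $\Phi_E$ be its restriction to $E$. On the disc $\{x^+=0,\ |x^-|\le r\}\subset W_p$ we have $h^\eta_p=-|x^-|^2/2$ and $h^\alpha_p=0$. On the rest of $\widehat W_p$ we have $h^\eta_p\le-r^2/2$, because $h_p^\eta$ decreases along the flow by (c). This has two consequences.

First, with $\Phi'=\partial_w\Phi_{z\eta+w\alpha}|_{w=0}$, whose integrands contain the factor $h_p^\alpha$,
\begin{equation}\label{e:Phi}
\|\Phi u\|\le C\|u\|_{L^\infty}\;,\qquad\|\Phi'u\|\le Ce^{-c\mu}\|u\|_{L^\infty}\;.
\end{equation}

Second, only the disc around $p$ contributes to $\Phi e_p$, up to $O(\mu^{-\infty})$. There the factors containing $\nu$ cancel, and the integrand is $(\mu/\pi)^{n/4}e^{-\mu|x^-|^2}$. By Lemma~\ref{l:small},
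\[
\Phi Pe_p=(\mu/\pi)^{n/4-k/2}\,\bfe_p+O(\mu^{-\infty})\;.
\]
So $\Phi_E$ is an isomorphism of complexes for $\mu\gg0$, and
\begin{equation}\label{e:inv}
\|\Phi_E\|+\|\Phi_E^{-1}\|=O(\mu^{n/4})\;.
\end{equation}

\begin{lem}\label{l:homotopy}
There is an endomorphism $V$ of $E$, of degree zero and norm $O(\mu^{-\infty})$, such that, on $E$,
\[
P\,{\alpha\wedge}=\Phi_E^{-1}(\partial_z\bfd_z)\Phi_E+d_zV-Vd_z\;.
\]
\end{lem}

\begin{proof}
Since $f$ vanishes at the zeros, $\alpha(\gamma)=\eta(\gamma)$ for every instanton. Thus $\bfd_{z\eta+w\alpha}=\bfd_{z+w}$. Differentiating \eqref{e:chain} for $\omega=z\eta+w\alpha$ at $w=0$ gives
\[
\Phi\,{\alpha\wedge}=(\partial_z\bfd_z)\Phi+\bfd_z\Phi'-\Phi'd_z\;.
\]
We have $P=1-d_zG-Gd_z$ by \eqref{e:G}, and ${\alpha\wedge}$ anticommutes with $d_z$. Hence
\[
\Phi P\,{\alpha\wedge}=(\partial_z\bfd_z)\Phi+\bfd_zS-Sd_z\;,\qquad S=\Phi'-\Phi G\,{\alpha\wedge}\;.
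\]
Take $V=\Phi_E^{-1}S|_E$. The form $\alpha\wedge e_p$ is supported in $|x|\ge r$, so it is negligible. Therefore $G(\alpha\wedge Pe_p)$ is negligible as well. Also $\|Pe_p\|_{L^\infty}=O(\mu^{n/4})$. Thus $SPe_p=O(\mu^{-\infty})$ by \eqref{e:Phi}, and \eqref{e:inv} gives the bound on $V$.
\end{proof}

\subsection{The limit}

\begin{lem}\label{l:minors}
Let $A(w)$ be a holomorphic family of linear maps between finite-dimensional Hermitian spaces. Let $A=A(0)$ have rank $m$, and let $A^+$ be its inverse on $\operatorname{im}A$, with values in $(\ker A)^\perp$, extended by zero on $(\operatorname{im}A)^\perp$. With Hilbert-Schmidt products,
\[
\Tr\big(A'(0)A^+\big)=\frac{\langle\partial_w\Lambda^mA(w)|_{w=0},\Lambda^mA\rangle}{\|\Lambda^mA\|^2}\;.
\]
\end{lem}

\begin{proof}
In suitable orthonormal bases, the only nonzero entries of $A$ are the diagonal entries $s_1,\dots,s_m>0$. Then $\Lambda^mA$ has a single nonzero entry, $s_1\cdots s_m$. The logarithmic derivative of this entry of $\Lambda^mA(w)$ at $w=0$ is $\sum_{i\le m}A'(0)_{ii}/s_i$, which is the left-hand side.
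\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}~{\rm(ii)}]
Let $K=\delta_z\Delta_z^{-1}(P-\Pi)$ on $E$. Then $K=(d_z|_E)^+$ and $\zeta_\sm[\alpha]=\Str(P\,{\alpha\wedge}\,K)$. The operator $K$ is exponentially large, but it drops out of the homotopy term of Lemma~\ref{l:homotopy}:
\[
\Str\big((d_zV-Vd_z)K\big)=-\Str\big(V(Kd_z+d_zK)\big)=-\Str\big(V(P-\Pi)\big)=O(\mu^{-\infty})\;.
\]
Consequently, with $A_k(w)=\Phi_E^{-1}\bfd_{z+w}\Phi_E:E^{k-1}\to E^k$ and $A_k=A_k(0)=d_z$,
\[
\zeta_\sm[\alpha]=\sum_{k=1}^n(-1)^k\Tr\big(A_k'(0)A_k^+\big)+O(\mu^{-\infty})\;.
\]

Fix $k$ and let $m=m^1_k$. By the definition of $b_k$, there is a constant matrix $M_k\ne0$ such that, on $\Lambda^m\bfC^{k-1}$ and uniformly in $\nu$,
\begin{equation}\label{e:lead}
\Lambda^m\bfd_z=e^{-b_kz}\big(M_k+O(e^{-c\mu})\big)\;,\qquad(\partial_z+b_k)\Lambda^m\bfd_z=O\big(e^{-(b_k+c)\mu}\big)\;.
\end{equation}
In particular, $A_k$ has rank $m$ for $\mu\gg0$. By \eqref{e:inv}, passing from $\Lambda^m\bfd_{z+w}$ to $\Lambda^mA_k(w)$ changes norms by at most a power of $\mu$. Thus
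\[
\big\|(\partial_w+b_k)\Lambda^mA_k(w)|_{w=0}\big\|\le C\mu^Le^{-c\mu}\,\|\Lambda^mA_k\|\;.
\]
Lemma~\ref{l:minors} gives $\Tr(A_k'(0)A_k^+)=-b_k+O(\mu^{-\infty})$. So $\zeta_\sm[\alpha]=\bfz_\sm+O(\mu^{-\infty})$, and \eqref{e:reduce} completes the proof.
\end{proof}

\subsection{Two examples on the circle}

In both examples, $\eta$ has two zeros of each index, $g$ satisfies (a), and $X=-\eta^\sharp$. Then (b) and (c) hold.

\begin{ex}\label{ex:1}
Let $\eta=dh$, where $h$ has two minima with value $0$ and two maxima with value $a>0$. Then (d) holds with $a_1=a$, and $m^1_1=1$. The limit stated in \cite[Theorem~1.2~(ii)]{AKL} is $e^a-1$. However, $P-\Pi$ has rank one in each of the two degrees, and $0\le h\le a$. So \eqref{e:exact} gives
\[
|\zeta_\sm(1,z)|=\big|\Str(h(P-\Pi))\big|\le a<e^a-1
\]
for all $\mu\gg0$. By Theorem~\ref{t:main}, the true limit is $a$. The argument of \cite[Section~8.4]{AKL} breaks down where an error of order $\mu^{-1}$ is composed with the exponentially large operator $d_z^{-1}\Pi^1$.
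\end{ex}

\begin{ex}\label{ex:2}
Let $0<a<a'<a''$. Choose $\eta$ so that $\eta(\gamma)=-a$ for both instantons ending at one zero of index $0$, and $\eta(\gamma)=-a',-a''$ for those ending at the other. Then (d) holds with $a_1=a$, and $\det\bfd_z=\pm e^{-(a+a')z}\pm e^{-(a+a'')z}$. So $m^1_1=2$, and the limit is $\bfz_\sm=a+a'$. It is not a function of $a_1$ and $m^1_1$.
\end{ex}

\section{Prescription of the limit}

\begin{proof}[Proof of Theorem~\ref{t:presc}]
Take a small coordinate cube $O$, away from the zeros, on which $\eta=dx^1$. After a first change of $g$, we can assume that $g$ is Euclidean on $O$. Consider the metrics $g'$ that agree with $g$ outside a compact subset of $O$. They all satisfy (a)--(c), and $\bfz_\sm$ does not depend on the metric. The difference of the forms $(-X)^*\psi$ for $g'$ and $g$ has compact support in $O$, and its differential is $e(g')|_O$. By Stokes' theorem,
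\[
\int_Oe(g')=0\;,\qquad\bfz(g')-\bfz(g)=-\int_Ox^1e(g')\;.
\]
These metrics form a convex set. So it suffices to show that the last integral is unbounded above and below.

Take a metric $g_1$ on $\R^n$ that is Euclidean outside a compact set and round on some open set. On that open set, $e(g_1)>0$. Pulling $g_1$ back by the flow of $\chi\,\partial_1$, for a nonzero cutoff $\chi\ge0$ supported there, changes $I=\int x^1e(g_1)$. So we can assume $I\ne0$, and a reflection in $x^1$ gives either sign. A translated copy of $g_1$ shrunk by the factor $1/N$ contributes $I/N$. The cube $O$ has room for $cN^n$ disjoint copies, and $n\ge2$. This proves unboundedness.

Now let $M$ be oriented. As $n$ is even, the Hodge star preserves the parity of forms. It conjugates $\Delta_z$ into $\Delta_{-\bar z}$, and ${\eta\wedge}\,\delta_z$ into $-\iota_\eta d_{-\bar z}$. Hence
\[
\Str\big({\eta\wedge}\,\delta_ze^{-t\Delta_z}\big)=\Str\big(d_{-\bar z}\,\iota_\eta\,e^{-t\Delta_{-\bar z}}\big)=\overline{\Str\big({\eta\wedge}\,\delta_{-\bar z}e^{-t\Delta_{-\bar z}}\big)}\;.
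\]
So $\zeta(1,z)=\overline{\zeta(1,-\bar z)}$, and the two limits agree because $\tau$ is real.
\end{proof}

\begin{rem}\label{r:fail}
For $\eta=dh$, \eqref{e:exact} gives $\zeta(1,z)=\Str(h\Pi)-\int h\,e(g)$. On an odd-dimensional sphere, $\ker\Delta_z$ is spanned by $e^{-zh}$ and $e^{\bar zh}\dvol$. So $\bfz=\min h-\max h<0$, and large positive values cannot be prescribed. On $\R P^2$, the kernel is spanned by $e^{-zh}$. So the limits as $\mu\to\pm\infty$ always differ, by $\max h-\min h$.
\end{rem}

\section{The limit of the distributions}

\begin{proof}[Proof of Theorem~\ref{t:Z}]
Fix $\mu\gg0$. We claim that $\int_0^\infty|F_\eta(t)|\,dt$ is bounded in $\nu$. For $t\le t_0=\mu^{-5/3}$, Proposition~\ref{p:local} gives $|F_\eta(t)|\le C_\mu t^{-1/2}$. If $\lambda$ is the least positive eigenvalue of $\Delta_z$, then
\[
\int_{t_0}^\infty|F_\eta(t)|\,dt\le C\int_{t_0}^\infty\Tr\big(\Delta_z^{1/2}e^{-t\Delta_z}\big)\,dt\le C\lambda^{-1/2}\Tr e^{-t_0\Delta_z}\;.
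\]
The last trace is bounded in $\nu$ by Proposition~\ref{p:heat}. The positive eigenvalues of $\Delta_z$ on $E$ are the squares of the nonzero singular values of the maps $A_k$. For each $k$, these singular values are at most $1$, and their product is at least $\mu^{-L}e^{-b_k\mu}$ by \eqref{e:inv} and \eqref{e:lead}. So $\lambda$ has a positive lower bound independent of $\nu$, which proves the claim.

Fubini's theorem and Theorem~\ref{t:main} now give
\[
\langle Z_\mu,\varphi\rangle=-\frac1{2\pi}\int_{-\infty}^\infty\zeta(1,z)\,\hat\varphi(\nu)\,d\nu=-\bfz\,\varphi(0)+O\big(\mu^{-1}\|\hat\varphi\|_{L^1}\big)\;.\qedhere
\]
\end{proof}

\end{document}
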